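# The approximation ratio of recursive spectral cut for Max-Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao, Yang and Zhang proved that recursive spectral cut with an exact dual Cheeger oracle is a 0.768-approximation for Max-Cut, and proposed 0.769 as a ceiling for the method. We show that the exact ratio is 0.8265… with the dual Cheeger oracle and 0.7680… with the modified oracle. For the two polynomial-time versions, we show that Trevisan's algorithm has ratio exactly $4-2\sqrt3$, and that the ratio of Soto's algorithm lies in $[0.620,0.623)$. These results improve the known guarantees 0.531 and 0.614.

## 1. Algorithms and results

Graphs have nonnegative edge weights. We write $W$ for the total weight and $\mathrm{OPT}$ for the weight of a maximum cut. Loops occur in intermediate constructions; a loop counts twice in the degree and is never cut. Isolated vertices are discarded and placed arbitrarily.

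Let $y\in\{-1,0,1\}^V$ be nonzero. Let $C$, $B$ and $X$ be the weights of the edges with $y_uy_v=-1$, with $y_uy_v=1$, and with exactly one end in $\operatorname{supp}y$, respectively. Put $M=C+B+X$ and
$$r(y)=\frac{C}{M-X/2},\qquad \hat r(y)=\frac{C+X/2}{M},\qquad \gamma(y)=\frac{C-B}{M}=2\hat r(y)-1 .$$
Then $r\le\hat r$. The maxima of $r$ and $\hat r$ are the dual Cheeger constant $h^+$ and its modification $\hat h^+$. We call $\gamma(y)$ the *gain*.

*Recursive spectral cut* selects a vector $y$. If $\gamma(y)\le0$, it returns any cut of weight at least $W/2$. Otherwise it recurses on $G-\operatorname{supp}y$ and extends the result by the better of $\pm y$. This cuts weight at least $C+X/2$ among the removed edges.

There are four selection rules.

* $\mathsf O$ and $\widehat{\mathsf O}$ maximize $r$ and $\hat r$, respectively, over all $y$. These idealized rules are OPT-RSC and $\widehat{\text{OPT}}$-RSC in [SYZ].
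* $\mathsf S$ (Trevisan [T]) and $\widehat{\mathsf S}$ (Soto [So]) maximize $r$ and $\hat r$, respectively, over the *threshold vectors* $y_v=\operatorname{sgn}(x_v)\mathbf 1[|x_v|\ge\tau]$, $\tau>0$. Here $x$ is a top eigenvector of $I-D^{-1}A$, taken to be exact as in [So, SYZ].

Let $\alpha(\cdot)$ denote the worst-case approximation ratio. The middle column lists the best earlier results that I know of.

| Rule | Previously known | This paper |
|---|---|---|
| $\mathsf O$ | $\alpha\ge0.7680$ [SYZ, Thm 4.1] | $\alpha=0.8265\ldots$ |
| $\widehat{\mathsf O}$ | $\alpha\ge0.7680$ [SYZ, Thm 4.1] | $\alpha=0.7680\ldots$ |
| $\mathsf S$ | $\alpha\ge0.5311$ (Trevisan and Charikar [T]) | $\alpha=4-2\sqrt3=0.5358\ldots$ |
| $\widehat{\mathsf S}$ | $\alpha\ge0.6142$ [So] | $0.620\le\alpha<0.623$ |

**Theorem 1.** Put $\theta=1$ for $\mathsf O$ and $\theta=0$ for $\widehat{\mathsf O}$. If $\mathrm{OPT}=(1-\varepsilon)W$, the algorithm cuts at least the fraction
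$$\Gamma_\theta(\varepsilon)=1-\varepsilon-\varepsilon\ln\frac{1+\theta\varepsilon}{(2+\theta)\varepsilon}$$
of the total weight. For both rules and every $\varepsilon\in(0,\frac12)$, this bound is attained in the limit.

The bound $\Gamma_0$ was proved for both rules in [SYZ]. The stronger bound $\Gamma_1$ and both sharpness statements are new. Minimizing $\Gamma_\theta/(1-\varepsilon)$ gives $\alpha=1-1/u$, where $u>2+\theta$ solves $\ln\frac u{2+\theta}=1-\frac{1+\theta}u$. The roots are $u\approx5.764$ for $\mathsf O$ and $u\approx4.311$ for $\widehat{\mathsf O}$.

**Theorem 2.** $\alpha(\mathsf S)=4-2\sqrt3$.

**Theorem 3.** $0.62\le\alpha(\widehat{\mathsf S})<0.623$.

Proposition 6 gives an exact variational formula for $\alpha(\widehat{\mathsf S})$, which I have not evaluated in closed form.

All lower bounds hold for weighted graphs. All upper bounds hold on simple unweighted graphs, however ties are broken. In particular, the conjecture in [SYZ, §4.2] that $\mathsf S$ and $\widehat{\mathsf S}$ cannot exceed 0.769 is true. The same ceiling for the whole framework, asserted in the abstract of [SYZ], fails for $\mathsf O$.

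## 2. Proof of Theorem 1

Both objectives can be written as $1-(B+X/2)/(M-\theta X/2)$.

### The guarantee

Let $U=W-\mathrm{OPT}$ and
$$\Theta(W,U)=U+U\ln\frac{W+\theta U}{(2+\theta)U},\qquad \Theta(W,0)=0 .$$
This function is concave, being the perspective of a concave function. We show by induction that the algorithm leaves weight at most $\Theta(W,U)$ uncut.

If $U=0$, every step has $B=X=0$. If $\varepsilon=\frac12$, the claim is trivial. Assume $0<\varepsilon<\frac12$. At $(W,U)$ we have
$$\partial_W\Theta=a:=\frac{\varepsilon}{1+\theta\varepsilon},\qquad \partial_U\Theta=\theta a+\ln\frac{1+\theta\varepsilon}{(2+\theta)\varepsilon}\ge\theta a .$$
The selected $y$ has objective at least $1-\varepsilon$. So the algorithm recurses, and rearranging gives $B+X/2\le a(M+\theta B)$.

By optimality, $y$ is a maximum cut of the graph induced on its support. Hence the minimum uncut weight $U'$ of the residual graph is at most $U-B$. By concavity,
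$$B+X/2+\Theta(W-M,U')\le B+X/2+\Theta(W,U)-aM-\theta aB\le\Theta(W,U).$$

### Sharpness

Fix a rational $\delta>0$ and let $k=\lfloor(\frac1{2\varepsilon}-1)/\delta\rfloor$. For $1\le j\le k$ put
$$w_j=1+(j+1)\delta,\qquad g_j=1-\frac1{w_j+\theta/2}.$$
Take $n$ large and sufficiently divisible, and give every edge weight $1/(2n^2)$. The graph consists of a *core* $K_{2n}$, with halves $K^{+1},K^{-1}$, and $k$ *satellites*.

To build satellite $j$, write $g_j=d/(d+2d')$ with integers $d\ge2$, $d'\ge1$. Take a connected $d$-regular bipartite graph $J$ with $n^2\delta/(d+2d')$ vertices on each side, and let $\sigma:V(J)\to\{\pm1\}$ be its bipartition. Take two copies of $J$. For one edge $uv$, replace its copies $u_0v_0,u_1v_1$ by $u_0u_1,v_0v_1$. The result is regular, and it is connected because $J$ has no bridge. It is bipartite, with bipartition $y_j$ equal to $\sigma$ on one copy and $-\sigma$ on the other.

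Join both copies of each $v\in V(J)$ to the same $d'$ vertices of $K^{-\sigma(v)}$, loading all core vertices equally. The satellite has internal weight $g_j\delta$ and sends weight $(1-g_j)\delta$ to the core.

**Claim.** On the core together with satellites $1,\dots,j$, the only maximizers of the objective are $\pm y_j$.

Put $t=1-1/(2w_j)$ and $\chi_i=(1-t)g_i/(1-g_i)$, so that $0<\chi_1<\dots<\chi_j$. The objective minus $t$ has the sign of
$$\Lambda(y)=(1-t)C-tB-\chi_jX .$$
Let $p$ be the fraction of the core in $\operatorname{supp}y$. Counting only core edges, we have $C\le p^2/2$, $C-B\le p/(2n)$, and $M\ge M-X/2=p(1-\frac1{2n})$. Also $\Lambda=C-t(M-X/2)$ if $\theta=1$, and $\Lambda=\frac12(C-B)-(t-\frac12)M$ if $\theta=0$. In both cases the core edges contribute at most $p(\frac12-t+\frac1{2n})$ to $\Lambda$.

Per unit weight, an internal edge $uv$ of satellite $i$ contributes at most $(1-t)(|y_u|+|y_v|)/2$. An edge from its vertex $v$ to a core vertex $c$ contributes at most $-\chi_i|y_v|+(1-t+\chi_i)|y_c|$. On summing, the terms $|y_v|$ cancel by regularity, and the total is $p(1-t)\delta$. Therefore
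$$\Lambda(y)\le p\Big[(1-t)(1+j\delta)-\tfrac12+\tfrac1{2n}\Big],$$
which is negative when $p>0$ and $n$ is large.

If $p=0$, an edge from $v$ to the core contributes exactly $-\chi_j|y_v|$ per unit weight. So $\Lambda\le0$, with equality exactly when the support lies in satellite $j$ and every internal edge meeting it is cut. By connectivity this means $y=\pm y_j$, which proves the claim.

The algorithm thus removes $y_k,\dots,y_1$ in turn. The two copies of each vertex lie on opposite sides, so exactly half of the satellite–core edges are cut. Every cut leaves weight at least $\frac12-o(1)$ uncut in the core. Hence the algorithm leaves uncut at least
$$\tfrac12-o(1)+\sum_{j=1}^k\frac{\delta}{2w_j+\theta}.$$
The cut given by $\sigma$ and the two halves of the core leaves only $\frac12+o(1)$. Let $n\to\infty$ and then $\delta\to0$. Then $W\to\frac1{2\varepsilon}$, $U\to\frac12$, and the displayed quantity tends to $\Theta(\frac1{2\varepsilon},\frac12)$. ∎

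## 3. Steering the eigenvector

Let $\rho(G)=\lambda_{\max}(I-D^{-1}A)-1$ and
$$Q^G_\rho(z)=z^{\mathsf T}(\rho D+A)z=\sum_{uv\in E}w_{uv}(\rho z_u^2+\rho z_v^2+2z_uz_v).$$
This form is positive semidefinite exactly when $\rho\ge\rho(G)$. At $\rho=\rho(G)$ its kernel is the top eigenspace.

We need two rounding inequalities. The vector selected by $\mathsf S$ satisfies
$$\rho(G)\le\sqrt{r(2-r)}.\tag{1}$$
This is the usual dual Cheeger argument [T, BJ]. Order each edge so that $|x_u|\ge|x_v|$. Put $\mathcal V=\sum w_{uv}(x_u^2+x_v^2)$ and $\mathcal C=\sum_{x_ux_v<0}w_{uv}x_v^2$. Integrating over $\tau^2$ gives $\mathcal C\le r\mathcal V/2$. Cauchy–Schwarz gives $\rho(G)\mathcal V\le2\sqrt{\mathcal C(\mathcal V-\mathcal C)}$, and (1) follows.

Let $\gamma_c=0.0873\ldots$ solve $\sqrt\gamma=(1-\gamma)/(3+\gamma)$, and define
$$\psi(\gamma)=\begin{cases}\dfrac2{1-\gamma}-\dfrac2{3+\gamma}-1,&0\le\gamma\le\gamma_c,\\[2mm] \dfrac{2\sqrt\gamma}{1+\gamma},&\gamma_c\le\gamma\le1.\end{cases}$$
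The function $\psi$ increases continuously from $\frac13$ to $1$. It is convex below $\gamma_c$ and concave above. Soto's rounding lemma [So, Lemma 2.3], solved for the eigenvalue, says that the vector selected by $\widehat{\mathsf S}$ satisfies
$$\rho(G)\le\psi(\max\{\gamma(y),0\}).\tag{2}$$

We now prove a converse: a gadget of negligible weight can force any step that these inequalities strictly permit. Fix one of the two rules. Call $(K,y,\rho)$ *admissible* if $K$ has rational weights and no isolated vertices, $\gamma(y)>0$, $\rho$ is a positive rational, and
$$\rho(K)<\rho<\sqrt{r(y)(2-r(y))}\ \text{ for }\mathsf S,\qquad \rho(K)<\rho<\psi(\gamma(y))\ \text{ for }\widehat{\mathsf S}.$$

**Lemma 4.** Let $(K,y,\rho)$ be admissible. One can add new vertices, with rational incident weights of arbitrarily small sum, so that the new graph $K'$ has $\rho(K')=\rho$ and a simple top eigenvalue. Moreover, up to sign, the selected vector is unique, equals $y$ on $K$, is nonzero on all new vertices, and has positive gain.

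*Proof.* **Parameters.** We choose rationals $\beta\in(0,1)$ and $\kappa\ge0$ such that
$$\zeta:=\rho(1+\beta)+2\kappa(1+\rho)<2\sqrt\beta,\qquad \rho+2\kappa(1+\rho)\le1,\tag{3}$$
$$\frac{2\beta}{1+\beta}<r(y)\ \text{ for }\mathsf S,\qquad \frac{\beta-\kappa}{1+\kappa}<\gamma(y)\ \text{ for }\widehat{\mathsf S}.\tag{4}$$
For $\mathsf S$, take $\kappa=0$ and $2\beta/(1+\beta)$ just below $r(y)$.

For $\widehat{\mathsf S}$, take a rational $g\in(0,\gamma(y))$ with $\rho<\psi(g)$. Put $\beta=\max\{g,(\frac{1-g}{3+g})^2\}$ and $\kappa=\frac{\beta-g}{1+g}$. Then $\frac{\beta-\kappa}{1+\kappa}=g$, and $\zeta$ would equal $2\sqrt\beta$ at $\rho=\psi(g)$. The second inequality in (3) is clear if $\kappa=0$. Otherwise it follows from $\zeta<2\sqrt\beta\le\frac23$.

Define $\xi_0=-1$, $\xi_1=1$ and $\beta\xi_{j+1}=\zeta\xi_j-\xi_{j-1}$. Then $\xi_2>1$. While the ratio $q=\xi_j/\xi_{j-1}$ is positive, the next ratio is smaller by
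$$(\beta q+q^{-1}-\zeta)/\beta\ge(2\sqrt\beta-\zeta)/\beta>0 .$$
So there is a first $N\ge3$ with $\xi_N\le\xi_{N-1}$. Redefine $\xi_N=\xi_{N-1}$.

**Construction.** Let $L$ be a large perfect square and $c=(\rho D_K+A_K)y$. Add two paths $p^\pm_1,\dots,p^\pm_N$. Join each $v\in V(K)$ to $p_1^\pm$ with weight
$$e_v^\pm=\frac{1+\max\{\mp c_v,0\}}{L\pm\rho y_v}.$$
The sums $s_\pm=\sum_ve_v^\pm$ are of order $1/L$. Give $p^\pm_jp^\pm_{j+1}$ weight $s_\pm\beta^j$. Put a loop of weight $s_\pm\kappa\beta^{j-1}$ at $p_j^\pm$. Join $p_1^+$ to $p_1^-$ with weight $L^{-3/2}$.

Let $x=y$ on $K$ and $x(p_j^\pm)=\pm(-1)^{j-1}L\xi_j$. Write $T=\rho D+A$ for the new graph. The choice of $e_v^\pm$ gives $(Tx)_v=0$ on $K$. At $v=p_j^\pm$,
$$\frac{(Tx)_v}{x_v}\le s_\pm\beta^{j-1}\cdot\begin{cases}(\zeta\xi_j-\xi_{j-1}-\beta\xi_{j+1})/\xi_j,&j<N,\\ \rho+2\kappa(1+\rho)-1,&j=N.\end{cases}$$
Both expressions are nonpositive. Adding loop weight $\ell$ at $v$ raises the left side by $2\ell(1+\rho)$. So we can increase the loops by rational amounts $O(1/L)$ to obtain $Tx=0$.

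**The vector $x$ spans the top eigenspace.** It suffices to show $z^{\mathsf T}Tz>0$ for all nonzero $z$ with $z(p_1^+)=0$. Let $P$ be the set of new vertices. Since $x$ changes sign along every non-loop edge inside $P$, expanding gives the ground-state identity
$$z_P^{\mathsf T}T_{PP}z_P=\sum_{uv\subset P}w_{uv}|x_ux_v|\Big(\frac{z_u}{x_u}-\frac{z_v}{x_v}\Big)^2+\sum_{v\in P}\frac{(T_{PP}x_P)_v}{x_v}z_v^2 .$$
The last coefficients vanish except at $p_1^\pm$, where they are $O(L^{-2})$. Put $z_*=z(p_1^-)$. Since $Q^K_\rho$ is positive definite, there is $c_0>0$, independent of $L$, with
$$z^{\mathsf T}Tz\ge c_0\|z_K\|^2-O(L^{-1})|z_*|\|z_K\|+\big(L^{-3/2}-O(L^{-2})\big)z_*^2+\Pi .$$
Here $\Pi\ge0$ is the contribution of the path edges to the identity. For large $L$, the first three terms form a positive definite expression in $(\|z_K\|,|z_*|)$. If $z_K=0$ and $z_*=0$, then $\Pi=0$ forces $z=0$.

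**Thresholds.** A threshold vector of $x$ is supported either on a tail $\{p_j^\pm:j\ge i\}$ or on $P\cup\operatorname{supp}y$.

For a tail, first ignore the edge $p_1^+p_1^-$. Then $C\le\beta(C+X)$ and $B\ge\kappa(C+X)$. Hence $r\le\frac{2\beta}{1+\beta}$ and $\gamma\le\frac{\beta-\kappa}{1+\kappa}$. The ignored edge changes these values by $O(L^{-1/2})$.

The values of $r$ and $\gamma$ for the remaining threshold vector tend to those of $y$. By (4), it is the unique best one for large $L$. ∎

**Proposition 5.** Suppose the supports of $y_1,\dots,y_k$ partition $V(H)$, and let $H_i$ be induced on the first $i$ supports. Suppose each $(H_i,y_i,\rho_i)$ is admissible and $\rho_1<\dots<\rho_k$. Then the ratio of the algorithm on simple unweighted graphs, for any tie-breaking, is at most
$$\max_{\pm}\ \operatorname{cut}_H(\pm y_1\pm\dots\pm y_k)\,/\,\mathrm{OPT}(H).$$

*Proof.* We inductively add vertices to $H_i$, with arbitrarily small incident weight, to obtain a graph $G_i$ with $\rho(G_i)=\rho_i$. On $G_i$ the algorithm will select extensions of $y_i,\dots,y_1$ in turn. Lemma 4 gives $G_1$.

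Take $G_{i-1}$ with added weight at most $\eta$, and let $K=H_i\cup G_{i-1}$. Write $z=z'+z''$, with $z'$ supported on $H_i$ and $z''$ on the added vertices. Put $\|z''\|_D^2=z''^{\mathsf T}Dz''$. For some $c_0>0$ independent of $\eta$,
$$Q^K_{\rho_i}(z)\ge c_0\|z'\|_\infty^2-2\sqrt\eta\,\|z'\|_\infty\|z''\|_D+(\rho_i-\rho_{i-1})\|z''\|_D^2 .$$
So $\rho(K)<\rho_i$ for small $\eta$. No added edge meets $\operatorname{supp}y_i$, so $(K,y_i,\rho_i)$ is admissible. Lemma 4 gives $G_i$, whose residual graph after one step is $G_{i-1}$.

It remains to remove weights and loops. By Friedman's theorem [F], for fixed even $d\ge4$ and all large $n$ there is a simple $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have modulus at most $2\sqrt{d-1}+1$.

Scale the weights of $G_k$ to large even integers and replace each vertex by a class of $n$ vertices. Replace an edge of weight $d$ by the bipartite double cover of such a $d$-regular graph. Replace a loop of weight $d$ by such a $2d$-regular graph.

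In every residual graph, the vectors constant on classes reproduce the weighted eigenproblem. Their orthogonal complement is invariant, and on it $|z^{\mathsf T}Az|\le\frac12\rho_1z^{\mathsf T}Dz$ if the scale is large enough. So the top eigenvector is the lift of the weighted one, and the run is unchanged. ∎

## 4. Proof of Theorem 2

Put $\alpha_0=4-2\sqrt3=1/(1+\sqrt3/2)$.

**Lower bound.** We use induction on the number of vertices. Let $y$ be selected, and put $r=r(y)$ and $\rho=\rho(G)$. If $r\le\frac12$, then $\rho\le\sqrt3/2$ by (1). Every run cuts at least $W/2$, while $\mathrm{OPT}\le(1+\rho)W/2$, so we are done.

If $r>\frac12$, the algorithm recurses. Let $S=\operatorname{supp}y$, and let $v=2M-X$ be its volume. Suppose a maximum cut $\sigma$ cuts weight $C^*$ inside $S$ and leaves weight $B^*$ uncut there. The inequality $Q_\rho(\sigma\mathbf 1_S)\ge0$ gives $2(C^*-B^*)\le\rho v$. Also $2(C^*+B^*)=v-X$. Therefore
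$$C^*+X\le\frac{1+\rho}4v+\frac34X,\qquad\text{whereas}\qquad C+\frac X2=\frac r2v+\frac12X .$$
By (1),
$$\frac{2r}{1+\rho}\ge\frac2{1/r+\sqrt{2/r-1}}\ge\alpha_0 .$$
Since also $\frac23>\alpha_0$, we get $C+X/2\ge\alpha_0(C^*+X)$. Finally $\mathrm{OPT}(G)\le C^*+X+\mathrm{OPT}(G-S)$, which completes the induction.

**Upper bound.** Take rationals $0<\eta<p<\rho<\sqrt3/2$. Let $(a,a')$ and $(b,b')$ be independent pairs of uniform signs with $\mathbb E\,aa'=-p$ and $\mathbb E\,bb'=-\eta$. Let $H$ have vertex set $\{\pm1\}^2$, with weights given by the law of the edge $\{(a,b),(a',b')\}$.

The functions $1,a,b,ab$ are eigenvectors of $D^{-1}A$ with eigenvalues $1,-p,-\eta,p\eta$. So $\rho(H)=p$. The vector $y=b$ has $r=\hat r=(1+\eta)/2$, so $(H,y,\rho)$ is admissible. The cut $a$ has weight $(1+p)/2$. Proposition 5 gives $\alpha(\mathsf S)\le(1+\eta)/(1+p)$. Let $\eta\to0$ and $p\to\sqrt3/2$. ∎

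## 5. Proof of Theorem 3

### 5.1 An exact formula

A *design* has blocks $1,\dots,k$, gains $0\le\gamma_1\le\dots\le\gamma_k\le1$, and weights $w^+_{ij},w^-_{ij}\ge0$ for $j\le i$. The weights represent the edges cut and uncut by a reference cut. Put
$$w_{ij}=w^+_{ij}+w^-_{ij},\qquad M_i=\sum_{j\le i}w_{ij},\qquad W^\pm=\sum_{j\le i}w^\pm_{ij},$$
where the last sum runs over all pairs. We require $W^+>0$ and two further conditions.

**(D1)** $w_{ii}\ge\gamma_iM_i$ for every $i$.

**(D2)** For every $t$, both signs, and all real $z$,
$$\sum_{j\le i\le t}\Big[\psi(\gamma_t)w_{ij}(z_i^2+z_j^2)+2(w^-_{ij}\pm w^+_{ij})z_iz_j\Big]\ge0 .$$

The *value* of the design is $\sum_i(1+\gamma_i)M_i/(2W^+)$. For fixed gains, minimizing the value is a semidefinite program.

**Proposition 6.** $\alpha(\widehat{\mathsf S})$ is the infimum of the values of all designs.

*Proof.* **From a run to a design.** Treat a final non-recursive step as removing all remaining vertices with gain $0$. Label each vertex by the least gain of any step up to and including its removal. Vertices discarded as isolated get label $0$.

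Let block $i$ consist of the vertices with the $i$-th smallest label $\gamma_i$, and define $w^\pm_{ij}$ using a maximum cut $\sigma$. Each step within block $i$ has gain at least $\gamma_i$. This gives (D1), and shows that the algorithm cuts at least $\sum(1+\gamma_i)M_i/2$.

The edges within the first $t$ blocks, if there are any, form the residual graph at the first step of gain at most $\gamma_t$. By (2), its form $Q_{\psi(\gamma_t)}$ is positive semidefinite. Evaluating it on block-constant vectors, and on their products with $\sigma$, gives (D2). So the ratio of the run is at least the value of a design.

**From a design to a graph.** Add a small amount to every $w^-_{ii}$, which makes the forms in (D2) positive definite. Then slightly lower any gain equal to $1$. Now (D1) is strict as well. After a further small perturbation, all data are rational and $0<\gamma_1<\dots<\gamma_k<1$.

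Let $H$ have vertices $(i,a,b)$ with $a,b\in\{\pm1\}$. Distribute the weight $w^\pm_{ij}$ according to the law of the edge $\{(i,a,b),(j,\mp a,b')\}$. Here $a,b,b'$ are uniform signs, $a$ is independent of $(b,b')$, and
$$\mathbb E\,bb'=0\ \text{ if }i\ne j,\qquad \mathbb E\,bb'=-\gamma_iM_i/w_{ii}\ \text{ if }i=j .$$
Let $y_i$ equal $b$ on block $i$ and $0$ elsewhere. Its gain in $H_i$ is $\gamma_i$. Every cut $\sum\pm y_i$ has weight $\sum(1+\gamma_i)M_i/2$, while the cut $a$ has weight $W^+$.

The form $Q^{H_t}_{\psi(\gamma_t)}$ splits over vectors of the four types $z_i$, $z_ia$, $z_ib$ and $z_iab$. On the first two types it gives the forms in (D2). On the last two it is diagonal, and the coefficient of $z_i^2$ is at least
$$\big(\psi(\gamma_t)(1+\gamma_i)-2\gamma_i\big)M_i>0 .$$
Thus $\rho(H_t)<\psi(\gamma_t)$. Apply Proposition 5 with each $\rho_t$ just below $\psi(\gamma_t)$. ∎

### 5.2 Every design has value at least 0.62

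The earlier analyses test each residual graph with the optimal cut itself. We rescale that vector according to the time at which each vertex is removed, and then average over the residual graphs.

Let $n(\gamma)$ interpolate the second column below linearly on $[0,0.24]$, and put $n=0$ above $0.24$.

| $\gamma$ | $n$ | $m\le$ | $10^5F\ge$ | $F''\le$ on next interval |
|---|---|---|---|---|
| 0 | 1 | .61209 | 162 | 17 |
| .02 | .9306 | .58740 | 160 | 19 |
| .04 | .8589 | .55859 | 161 | 22 |
| .06 | .7848 | .52527 | 161 | 25 |
| .08 | .7083 | .48708 | 162 | 28 |
| .10 | .6293 | .44362 | 160 | 28 |
| .12 | .5489 | .39559 | 154 | 27 |
| .14 | .4693 | .34481 | 158 | 26 |
| .16 | .3920 | .29276 | 153 | 26 |
| .18 | .3081 | .23364 | 154 | 25 |
| .20 | .2158 | .16603 | 157 | 25 |
| .22 | .1143 | .08916 | 153 | 25 |
| .24 | .0030 | .00238 | 161 | |

Let $\nu$ be the measure on $[0,1]$ with $\nu([\gamma,1])=n(\gamma)$. It has an atom of mass $0.003$ at $0.24$. Define
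$$m(\gamma)=\int_{[\gamma,1]}\psi\,d\nu,\qquad x(\gamma)=n(\min\{\gamma,0.16\})^{-1/2}.$$
Then $x\ge1$ is nondecreasing, $nx^2\le1$, and $\psi n\le m\le n$. Put
$$P=2(1-\gamma)x+2\gamma x^2,\qquad R=1-\gamma+(1+\gamma)x^2,\qquad F=nP-mR-\frac{0.24-\gamma}{0.31}.$$

**Lemma 7.** $F\ge0$ on $[0,1]$.

*Proof.* This is clear above $0.24$. The third and fourth columns of the table are direct evaluations. They use the antiderivatives $-2\ln((1-\gamma)(3+\gamma))-\gamma$ and $4(\sqrt\gamma-\arctan\sqrt\gamma)$ of the two branches of $\psi$. In particular $F>0.0015$ at every node.

Between two nodes, $n'=-c$ is constant and $m'=-c\psi$. Above $0.16$,
$$F''=c\psi'R-2c(x-1)\big(2x-\psi\cdot(x+1)\big)\le c\psi'R .$$
Below $0.16$,
$$F''=c\psi'R+c\Big(2x-\tfrac12(1-\gamma)cx^3-2\psi\Big)-2\Big(\frac mn-\psi\Big)\Big(\frac cn+\frac{(1+\gamma)c^2}{n^2}\Big)\le c\psi'R,$$
because $(1-\gamma)c\ge3$, $x\ge1$ and $\psi\ge\frac13$.

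The function $R$ is increasing, and $\psi'$ increases below $\gamma_c$ and decreases above it. Multiplying $c$ by the maxima of $\psi'$ and $R$ on each interval gives the last column. Hence $F''\le28$, and
$$F\ge0.0015-28\cdot(0.02)^2/8>0 .\qquad∎$$

Now take any design, and write $x_i,n_i,m_i$ for the values at $\gamma_i$. By (D2) and the monotonicity of $\psi$, for every $s\in[0,1]$,
$$\sum_{j\le i,\ \gamma_i\le s}\Big[2(w_{ij}-2w^-_{ij})x_ix_j-\psi(s)w_{ij}(x_i^2+x_j^2)\Big]\le0 .$$
Integrate against $d\nu(s)$ and use $n_ix_ix_j\le1$. This gives
$$\sum_{j\le i}w_{ij}\big[2n_ix_ix_j-m_i(x_i^2+x_j^2)\big]\le4W^- .$$
Since $m_i\le n_i$, the bracket is nondecreasing in $x_j\in[1,x_i]$. By (D1), at least the fraction $\gamma_i$ of $M_i$ has $j=i$. So the left side is at least $\sum_iM_i\,(nP-mR)(\gamma_i)$. Lemma 7 now gives
$$\sum_i(0.24-\gamma_i)M_i\le1.24\,W^-=1.24\Big(\sum_iM_i-W^+\Big).$$
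Thus $\sum(1+\gamma_i)M_i\ge1.24\,W^+$, and the value is at least $0.62$.

### 5.3 A design of value below 0.623

The first block is a *core* of gain $0$, with internal weights $w^+=\frac23$ and $w^-=\frac13$. All other blocks are *satellites*, of five types. A satellite of type $j$ and weight $\mu$ has internal weight $g_j\mu$, of which $q_j\mu$ is uncut. It also has cut edges of weight $(1-g_j)\mu$ to the core.

For such a design it suffices to check the minus sign in (D2), because the other form dominates it after negating the core coordinate $z_c$. Write $\rho$ in place of $\psi(\gamma_t)$. The core contributes $2(\rho-\frac13)z_c^2$. After minimizing over its own coordinate, a satellite contributes $-\mu\Phi_j(\rho)z_c^2$, where
$$\Phi_j(\rho)=\frac{(1-g_j)^2}{\rho(1+g_j)-2g_j+4q_j}-\rho(1-g_j).$$
The denominator is positive in all ranges used below, so $\Phi_j$ is convex there. Thus (D2) holds if the sum of $\mu\Phi_j(\rho)$ over the satellites present is at most $2(\rho-\frac13)$.

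Put $g_0=0.002$ and $\rho_0=\frac13$, and use the following data. Direct substitution shows that $\phi_{jl}\ge\Phi_j(\rho_l)$.

| $j$ | $g_j$ | $q_j$ | $\rho_j$ | $\mu_j$ | $\phi_{j0}$ | $\phi_{j1}$ | $\phi_{j2}$ | $\phi_{j3}$ | $\phi_{j4}$ | $\phi_{j5}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 1 | .09 | .08 | .545 | .668 | 1.342 | .633 | .456 | .303 | .192 | .109 |
| 2 | .12 | .03 | .618 | .326 | | 1.100 | .810 | .582 | .429 | .318 |
| 3 | .16 | 0 | .689 | .356 | | | 1.259 | .894 | .671 | .520 |
| 4 | .20 | 0 | .745 | .451 | | | | .949 | .700 | .536 |
| 5 | .24 | 0 | .790 | .557 | | | | | .736 | .556 |

For $l=1,\dots,5$, the sums $\sum_{j\le l}\mu_j\phi_{jl}$ are at most $.4229$, $.5687$, $.7104$, $.8227$ and $.9131$. Hence
$$\sum_{1\le j\le l}\mu_j\phi_{jl}\le2\big(\rho_l-\tfrac13\big)\qquad(0\le l\le5).\tag{5}$$

The polygon through the points $(g_j,\rho_j)$ lies below the graph of $\psi$. Indeed, the tangent to $\psi$ at $0.045$ exceeds $0.3338$ at $g_0$ and $0.5458$ at $g_1$. By convexity this settles the range up to $\gamma_c$. Beyond $\gamma_c$, use concavity and $\rho_j<\psi(g_j)$.

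Fix a large $N$. For each $j$ and each $u\in\{\frac1N,\frac2N,\dots,1\}$, add a satellite of type $j$ with gain $(1-u)g_{j-1}+ug_j$. This gain is at most $g_j$, so (D1) holds. Choose the weights so that the type-$j$ satellites with parameter at most $u$ have total weight
$$\mu_j\,\frac{u\phi_{jj}}{(1-u)\phi_{j,j-1}+u\phi_{jj}} .$$

To check (D2) at block $(j,u)$, it suffices by the polygon property to take $\rho=(1-u)\rho_{j-1}+u\rho_j$. By convexity and (5), the sum to be bounded is at most
$$(1-u)\sum_{i<j}\mu_i\phi_{i,j-1}+u\sum_{i\le j}\mu_i\phi_{ij}\le2\big(\rho-\tfrac13\big).$$
So this is a design.

Put $\tau_j=\phi_{j,j-1}/\phi_{jj}$. As $N\to\infty$, the weighted mean of $u$ within type $j$ tends to
$$1-\int_0^1\frac{u\,du}{u+\tau_j(1-u)}\le1-\frac3{2(\tau_j+2)},$$
by Jensen's inequality for the density $2u$. So for large $N$ the mean gains of the five types are below $.058$, $.107$, $.143$, $.183$ and $.222$. Consequently
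$$\sum M_i=3.358,\qquad\sum\gamma_iM_i<0.331,\qquad W^+=3.358-\tfrac13-\sum_jq_j\mu_j>2.961 .$$
The value is less than $3.689/5.922<0.623$. Together with Proposition 6 and §5.2, this proves Theorem 3. ∎
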